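\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Nz}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The counterexample to $C^{2,1}$ regularity]{A short proof of the Caffarelli--Stefanelli\\ counterexample to $C^{2,1}$ regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the classification of radial self-similar solutions behind the Caffarelli--Stefanelli counterexample to $C^{2,1}$ regularity. It rests on one explicit barrier and one Wronskian identity.
\end{abstract}

\maketitle

\section{Introduction}

Convex, uniformly parabolic equations enjoy interior $C^{2,\alpha}$ estimates for some small $\alpha>0$. For the Bellman equation
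\begin{equation}\label{eq}
u_t=\max\{\Delta u,\Delta u/2\}
\end{equation}
this goes back to {\sc Evans \& Lenhart} \cite{EL}. {\sc Caffarelli \& Stefanelli} \cite{CS} showed that solutions to \eqref{eq} need not be $C^{2,1}$. This note gives a simpler proof of their main theorem, in full and in every dimension $N\ge1$.

Set $\beta(r)=r$ for $r\ge0$ and $\beta(r)=2r$ for $r\le0$. Then \eqref{eq} reads $\beta(u_t)=\Delta u$, and the equation for $w=u_t$ is
\begin{equation}\label{eq2}
\beta(w)_t=\Delta w.
\end{equation}
As in \cite{CS}, an \emph{$\alpha$-homogeneous solution} is a solution to \eqref{eq2} of the radial form
\begin{equation}\label{ansatz}
w(x,t)=(-t)^{\alpha/2}f(|x|/\sqrt{-t}),\qquad x\in\Rz^N,\ t<0,
\end{equation}
with $\alpha>0$. It is \emph{locally bounded} if it is bounded on bounded subsets of $\Rz^N\times(-\infty,0)$. We write $\Nz=\{1,2,\dots\}$. The result is \cite[Thm.~1.1]{CS}.

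\begin{theorem}\label{main}
There are sequences $(\alpha_k^+)_{k\in\Nz}$ and $(\alpha_k^-)_{k\in\Nz}$ with the following properties.
\begin{enumerate}
\item[i)] Equation \eqref{eq2} has a locally bounded $\alpha$-homogeneous solution with $w(0,-1)=\pm1$ if and only if $\alpha\in\{\alpha_k^\pm:k\in\Nz\}$.
\item[ii)] For $\alpha=\alpha_k^\pm$, the profile $f$ of this solution has exactly $k$ sign changes.
\item[iii)] Both sequences increase strictly to $+\infty$.
\item[iv)] $0<\alpha_1^-<2<\alpha_1^+$.
\item[v)] $\alpha_k^-<\alpha_{k+1}^+<\alpha_{k+2}^-$ for every $k\in\Nz$.
\end{enumerate}
\end{theorem}

The inequality $\alpha_1^-<2$ yields the counterexample.

\begin{corollary}\label{cor}
There is a locally bounded solution $u$ to \eqref{eq} for which $u_t(0,\cdot)$ and $\Delta u(0,\cdot)$ are not Lipschitz continuous on $(-1,0)$.
\end{corollary}

The proof in \cite{CS} shoots from both $0$ and $+\infty$. It identifies $\alpha$ with first eigenvalues in weighted Sobolev spaces, deduces that every zero moves monotonically with $\alpha$, and matches the two families of solutions by induction on $k$. Here we shoot from $0$ only, and define $\alpha_k^\pm$ as the infimum of those $\alpha$ for which the profile has more than $k$ zeros. The key point is that $(s-1)^\alpha$ is a supersolution in both phases when $s=|x|/\sqrt{-t}$ is large. This shows at once that zeros enter from infinity one at a time, and that $w$ is locally bounded whenever one enters. Uniqueness and all the inequalities then follow from Sturm comparison. No Cauchy problem at infinity, spectral theory, monotonicity of zeros, or matching is needed. Section~\ref{ss} sets up the profile equation and Section~\ref{proof} contains the proof.

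Several ingredients come from earlier work. The profile equation and the two parabolas used for iv) are taken from \cite{CS}, where nested nodal intervals are also compared, by means of Rayleigh quotients. Finding nodal solutions at the parameters where the number of zeros jumps by one is a known shooting scheme, see {\sc McLeod, Troy, \& Weissler} \cite{MTW}. On bounded domains, pairs of sequences of half-eigenvalues were obtained by {\sc Berestycki} \cite{B} and by {\sc Esteban, Felmer, \& Quaas} \cite{EFQ}, and the choice of intervals in Lemma~\ref{order} is a variant of the uniqueness argument in \cite[Sec.~4]{EFQ}. Forward self-similar solutions to \eqref{eq} are studied by {\sc Kamin, Peletier, \& V\'azquez} \cite{KPV}. For a large contrast between the two phases, {\sc Kriventsov \& Soria-Carro} \cite{KS} give solutions that are not Lipschitz in space. No result of these papers is used below.

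\section{Self-similar solutions}\label{ss}

Under \eqref{ansatz}, the heat equation $\lambda w_t=\Delta w$ becomes $L_{\lambda,\alpha}f=0$, where
$$
L_{\lambda,\alpha}f=f''+\frac{N-1}{s}f'-\frac{\lambda}{2}(sf'-\alpha f),\qquad s>0.
$$
Following \cite{CS}, a \emph{profile} of homogeneity $\alpha$ is a function $f\in C^{1,1}_{\rm loc}[0,+\infty)$ with $f(0)\neq0$ and
\begin{equation}\label{S}
f'(0)=0,\qquad L_{1,\alpha}f=0\ \text{ where } f>0,\qquad L_{2,\alpha}f=0\ \text{ where } f<0.
\end{equation}
Positive multiples of profiles are profiles. Since $w=|x|^\alpha s^{-\alpha}f(s)$, the solution $w$ is locally bounded exactly when
\begin{equation}\label{bound}
f(s)=O(s^\alpha)\quad\text{as } s\to+\infty.
\end{equation}
Such profiles will be called \emph{admissible}. It is convenient to allow $\alpha=0$ as well, in which case the constants $\pm1$ are admissible profiles.

We first put \eqref{S} in integral form. The derivatives $f'$, $f''$ and $\beta(f)'$ vanish almost everywhere on $\{f=0\}$. Hence the two differential equations in \eqref{S} amount to
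$$
\big(2s^{N-1}f'-s^N\beta(f)\big)'=-(N+\alpha)s^{N-1}\beta(f)\quad\text{a.e.}
$$
Integration from $0$ gives
\begin{equation}\label{V}
2f'=s\beta(f)-(N+\alpha)P,\qquad P(s):=s\int_0^1\tau^{N-1}\beta(f(\tau s))\,d\tau,
\end{equation}
and we note that
\begin{equation}\label{P}
P'+\frac{N-1}{s}P=\beta(f).
\end{equation}
Conversely, a $C^1$ solution to \eqref{V} has $f'(0)=0$ and $f'$ locally Lipschitz, so it solves \eqref{S}. Formula \eqref{V} also shows that $f'=O(s^{\alpha+1})$ if $f$ is admissible.

\begin{lemma}\label{cauchy}
For each $\alpha\ge0$ there is a unique profile $f_\alpha^\pm$ with $f_\alpha^\pm(0)=\pm1$. Its zeros are simple, and $\alpha\mapsto f_\alpha^\pm$ is continuous into $C^1[0,r]$ for every $r>0$. Two profiles of the same homogeneity that agree on an open interval agree everywhere.
\end{lemma}

\begin{proof}
Write \eqref{V} as $f'=G_\alpha[f]$. Since $\beta$ is $2$-Lipschitz,
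$$
|G_\alpha[f](s)-G_\alpha[g](s)|\le(2+\alpha)\,s\max_{[0,s]}|f-g|.
$$
Thus $f\mapsto\pm1+\int_0^sG_\alpha[f]$ is a $\frac12$-contraction of $C[0,r]$ in the norm $\max e^{-Ks}|f(s)|$ whenever $K\ge2(2+\alpha)r$. This map depends continuously on $\alpha$, hence so does its unique fixed point, first in $C[0,r]$ and then in $C^1[0,r]$ by \eqref{V}.

For $s>0$, equations \eqref{V}--\eqref{P} form a locally Lipschitz first-order system for $(f,P)$. The values of $f$ and $f'$ at one point determine $P$ at that point, and therefore determine $f$ everywhere. This proves the last assertion. It also shows that a double zero would force $f\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

In the first three subsections we fix one of the two signs and write $f_\alpha$ for $f_\alpha^\pm$. Let $Z(\alpha)$ be the number of zeros of $f_\alpha$. By Lemma~\ref{cauchy}, this is also its number of sign changes.

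\subsection{Shooting from $0$}
The following barrier argument controls $f_\alpha$ beyond the point $R_\alpha:=2(N+\alpha)+1$.

\begin{lemma}\label{barrier}
If $f_\alpha(z)=0$ for some $z>R_\alpha$, then $|f_\alpha(s)|/(s-1)^\alpha$ is nonincreasing on $[R_\alpha,z]$. In particular, $f_\alpha$ has at most one zero in $[R_\alpha,+\infty)$, and $Z(\alpha)$ is finite.
\end{lemma}

\begin{proof}
As $f_0$ has no zeros, we may assume $\alpha>0$. The function $v=(s-1)^\alpha$ satisfies $sv'-\alpha v=v'$. Hence, for $\lambda\in\{1,2\}$ and $s\ge R_\alpha$,
$$
L_{\lambda,\alpha}v=\Big(\frac{\alpha-1}{s-1}+\frac{N-1}{s}-\frac\lambda2\Big)v'<0.
$$
Suppose that $|f_\alpha|/v$ fails to be nonincreasing on $[R_\alpha,z]$. Since it vanishes at $z$, it has a local maximum $c>0$ at an interior point. At that point $\phi=|f_\alpha|-cv$ satisfies $\phi=\phi'=0$ and $\phi''\le0$, so $L_{\lambda,\alpha}\phi\le0$. But for the value of $\lambda$ given by the sign of $f_\alpha$ there, $L_{\lambda,\alpha}\phi=-cL_{\lambda,\alpha}v>0$. This contradiction proves the monotonicity.

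If $f_\alpha$ had two zeros in $[R_\alpha,+\infty)$, it would thus vanish between them. This is impossible because its zeros are simple. For the same reason it has finitely many zeros in $[0,R_\alpha]$.
\end{proof}

\subsection{Zeros}
We show that $Z$ can jump only by one, and only at admissible profiles.

\begin{lemma}\label{jump}
Let $\alpha\ge0$. Then
\begin{equation}\label{Z}
Z(\alpha)\le Z(\gamma)\le Z(\alpha)+1\quad\text{for all $\gamma\ge0$ close to $\alpha$.}
\end{equation}
If $Z$ is discontinuous at $\alpha$, then $f_\alpha$ is admissible.
\end{lemma}

\begin{proof}
Take any $r>R_\alpha$ beyond all zeros of $f_\alpha$. For $\gamma$ close to $\alpha$ we have $R_\gamma<r$. Then $f_\gamma$ has exactly $Z(\alpha)$ zeros in $[0,r]$ by Lemma~\ref{cauchy}, and at most one further zero by Lemma~\ref{barrier}. This is \eqref{Z}.

If $Z$ is discontinuous at $\alpha$, there are $\gamma_n\to\alpha$ with $Z(\gamma_n)=Z(\alpha)+1$. The last zero of $f_{\gamma_n}$ tends to $+\infty$, since $r$ above can be taken arbitrarily large. Apply Lemma~\ref{barrier} to $f_{\gamma_n}$ and let $n\to\infty$. It follows that $|f_\alpha(s)|/(s-1)^\alpha$ is nonincreasing on all of $(R_\alpha,+\infty)$, which implies \eqref{bound}.
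\end{proof}

\begin{lemma}\label{many}
$Z(\alpha)\to+\infty$ as $\alpha\to+\infty$.
\end{lemma}

\begin{proof}
Write $\alpha=(N+1)^2+\omega^2$ with $\omega>0$. On a subinterval of $[1,2]$ free of zeros, $q=f_\alpha'/f_\alpha$ satisfies, with $\lambda=1$ or $\lambda=2$,
$$
q'=-q^2+\Big(\frac{\lambda s}{2}-\frac{N-1}{s}\Big)q-\frac{\lambda\alpha}{2}
\le-q^2+(N+1)|q|-\frac\alpha2\le-\frac{q^2+\omega^2}{2}.
$$
Thus $(\arctan(q/\omega))'\le-\omega/2$, and the subinterval has length at most $2\pi/\omega$.
\end{proof}

\subsection{Construction of solutions with $k$ sign changes}
For $k=0,1,2,\dots$ define
$$
\alpha_k:=\inf\{\alpha\ge0:\ Z(\alpha)>k\},
$$
which is finite by Lemma~\ref{many}. We have $Z(\alpha_k)\le k$. This is clear if $\alpha_k=0$, and otherwise follows from the first inequality in \eqref{Z} with $\gamma$ slightly below $\alpha_k$. On the other hand, there are $\gamma$ arbitrarily close to $\alpha_k$ with
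$$
k<Z(\gamma)\le Z(\alpha_k)+1.
$$
Hence $Z(\alpha_k)=k$ and $Z$ is discontinuous at $\alpha_k$. By Lemma~\ref{jump}, $f_{\alpha_k}$ is admissible. Finally, $Z$ is bounded on compact subsets of $[0,+\infty)$ by \eqref{Z}, so $\alpha_k\to+\infty$.

We now restore the sign and write $\alpha_k^\pm$. We have proved the existence statement in i), assertion ii), and the unboundedness in iii).

\subsection{Uniqueness and ordering}
A \emph{nodal interval} of $f$ is a connected component of $\{s>0:f(s)\ne0\}$. We need Sturm's comparison theorem in the following form.

\begin{lemma}\label{sturm}
Let $f,g\in C^1[0,+\infty)$ have derivatives that vanish at $0$ and grow at most polynomially. Let $I\subset J$ be nodal intervals of $f$ and $g$, respectively, and suppose that $L_{\lambda,\alpha}f=L_{\lambda,\gamma}g=0$ on $I$ for some $\lambda>0$. Then $\alpha\ge\gamma$. If $\alpha=\gamma$, then $f/g$ is constant on $I$ and $I=J$.
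\end{lemma}

\begin{proof}
Changing signs if necessary, assume $f,g>0$ on $I=(a,b)$. Set $m=s^{N-1}e^{-\lambda s^2/4}$ and $W=m(f'g-fg')$. Then
$$
W'=\frac\lambda2(\gamma-\alpha)\,mfg\quad\text{on } I.
$$
The function $W$ vanishes at $0$ and tends to $0$ at $+\infty$. At any other endpoint of $I$ we have $f=0$, so that $W=mf'g$ there. In all cases $W(a)\ge0\ge W(b)$, whence $\alpha\ge\gamma$. If $\alpha=\gamma$, then $W\equiv0$ on $I$ and $f/g$ is constant there. In that case $g$ vanishes at each endpoint of $I$ other than $0$ and $+\infty$, so $I=J$.
\end{proof}

\begin{lemma}\label{order}
Let $f$ and $g$ be admissible profiles of homogeneities $\alpha$ and $\gamma$, with $n$ and $k$ zeros, respectively, and with $|f(0)|=|g(0)|=1$. Put $d=0$ if $f(0)=g(0)$ and $d=1$ otherwise. If $n\ge k+d$, then $\alpha\ge\gamma$, with equality only if $f=g$.
\end{lemma}

\begin{proof}
List the endpoints of the nodal intervals of $f$ and of $g$ as
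$$
0=a_0<a_1<\dots<a_{n+1}=+\infty,\qquad 0=b_0<b_1<\dots<b_{k+1}=+\infty.
$$
Let $j\in\{0,\dots,k\}$ be the least index with $a_{j+d+1}\le b_{j+1}$. It exists because $j=k$ qualifies. Then $a_{j+d}\ge b_j$, by minimality if $j\ge1$ and trivially if $j=0$. Therefore
$$
I:=(a_{j+d},a_{j+d+1})\subset(b_j,b_{j+1}).
$$
By the choice of $d$, the profiles $f$ and $g$ have the same sign on $I$, so their equations there have the same $\lambda$. Lemma~\ref{sturm} gives $\alpha\ge\gamma$. In case of equality, $f=cg$ on $I$ for some $c>0$. By Lemma~\ref{cauchy} this holds everywhere, and evaluation at $0$ gives $c=1$.
\end{proof}

Suppose that $f_\alpha^\pm$ is admissible and let $k=Z(\alpha)$. Apply Lemma~\ref{order}, with $n=k$ and $d=0$, to $f_\alpha^\pm$ and $f_{\alpha_k^\pm}^\pm$ in both orders. We obtain $\alpha=\alpha_k^\pm$. For the constant profiles this says that $\alpha_0^\pm=0$. Next, Lemma~\ref{order} with $n=k+1$ and $d=0$ or $d=1$ gives
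$$
\alpha_k^\pm<\alpha_{k+1}^\pm\qquad\text{and}\qquad\alpha_k^\pm<\alpha_{k+1}^\mp\qquad\text{for all } k\ge0.
$$
This completes the proof of i), iii) and v), and shows that $\alpha_1^\pm>0$.

\subsection{Proof of $\alpha_1^-<2<\alpha_1^+$}
The parabola $p_\lambda(s)=s^2-2N/\lambda$ solves $L_{\lambda,2}p_\lambda=0$. Its zero is $\sqrt{2N}$ for $\lambda=1$ and $\sqrt N$ for $\lambda=2$. Let $f$ be an admissible profile with a single zero $z$. At least one of the inequalities $z>\sqrt N$ and $z<\sqrt{2N}$ holds.

If $f(0)=-1$, then $\lambda=2$ on $(0,z)$ and $\lambda=1$ on $(z,+\infty)$. We have
$$
(0,\sqrt N)\subsetneq(0,z)\qquad\text{or}\qquad(\sqrt{2N},+\infty)\subsetneq(z,+\infty).
$$
Comparing $f$ with $p_2$ in the first case and with $p_1$ in the second, we get $\alpha_1^-<2$ from Lemma~\ref{sturm}.

If $f(0)=1$, then $\lambda=1$ on $(0,z)$ and $\lambda=2$ on $(z,+\infty)$. We have
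$$
(z,+\infty)\subsetneq(\sqrt N,+\infty)\qquad\text{or}\qquad(0,z)\subsetneq(0,\sqrt{2N}).
$$
Comparison with $p_2$ or $p_1$, respectively, now gives $\alpha_1^+>2$. Theorem~\ref{main} is proved.\qed

\subsection{Proof of Corollary \ref{cor}}
Take $\alpha=\alpha_1^-$ and $f=f_\alpha^-$. With $w$ and $P$ as in \eqref{ansatz} and \eqref{V}, set
$$
u(x,t)=(-t)^{1+\alpha/2}\,U(|x|/\sqrt{-t}),\qquad U=\frac{sP-2f}{\alpha+2}.
$$
Equations \eqref{V}--\eqref{P} give $U'=P$, and show that $P/s$ and $P'$ have the same finite limit at $0$. Thus $u$ is $C^2$ for $t<0$, and
$$
u_t=\tfrac12(-t)^{\alpha/2}\big(sU'-(\alpha+2)U\big)=w,\qquad
\Delta u=(-t)^{\alpha/2}\beta(f)=\beta(w).
$$
Hence $u$ solves \eqref{eq}. It is locally bounded because $U=O(s^{\alpha+2})$. Finally,
$$
\Delta u(0,t)=2u_t(0,t)=-2(-t)^{\alpha/2},
$$
which is not Lipschitz continuous on $(-1,0)$ since $0<\alpha<2$.\qed

\end{document}
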